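\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\ham}{\operatorname{Ham}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Memoryless Worker-Task Assignment with a Few Idle Workers\\ and Constant Switching Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In memoryless worker-task assignment, $w$ workers must meet changing demands for $t$ tasks, and their assignment may depend only on the current demands. Berger, Kuszmaul, Polak, Tidor, and Wein showed that a unit change in demand never has to reassign more than $O(\log w\log(wt))$ workers. Later work settled the randomized problem: if an $\eps$ fraction of the workers is held in reserve, the optimal expected switching cost is $\Theta(\log\eps^{-1})$ for $t\ge 3w$.

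We prove that the same cost can be achieved deterministically and in the worst case whenever $t=O(w)$. In particular, with one percent of the workers in reserve, the switching cost is an absolute constant, however many workers and tasks there are. For arbitrary $t$ our bound is $O(\log\eps^{-1}+\log(1+t/w))$. This is optimal for $3w\le t\le w/\eps^{O(1)}$, even among randomized algorithms.

The construction has an unbounded number of stages. Its main feature is that a change in demand may be reported through all of them, but causes reassignments in only one.
\end{abstract}

\section{Introduction}

A group of workers must divide itself among tasks whose demands change over time. Every worker sees the current demands, but the workers neither communicate nor remember the past. How many of them must change tasks when one demand changes by one? Su, Su, Dornhaus, and Lynch~\cite{SSDL} raised this question in their study of ant colonies. In data structures it appears as \defn{stateless allocation}, the placement problem underlying strongly history-independent hash tables~\cite{NT,BG,Kus}.

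Ideally the answer would be a constant, as it is for workers who can coordinate. This is impossible in general if every worker is needed~\cite{BKPTW,Kus,LLYZ}. Colonies, however, may have extra workers~\cite{RDLNS}, and hash tables usually have empty slots. With such a reserve, randomization gives constant \emph{expected} cost. That guarantee allows individual updates to be expensive, and it assumes that the demands are chosen independently of the random bits. If the demands can react to the assignment, a single expensive update can be undone and repeated forever.

We show that, as long as the number of tasks is at most proportional to the number of workers, a small reserve gives constant cost on \emph{every} update, without randomness.

\paragraph{Formal problem statement.}
There are $w$ workers and $t$ tasks. A \defn{demand vector} is an element $x\in\NN^t$, where $\NN$ includes $0$, and its total is $|x|=\sum_i x_i$. Let $1/w\le\eps\le1/2$. An \defn{assignment function with slack $\eps$} takes any $x$ with $|x|\le(1-\eps)w+1$, assigns exactly $x_i$ workers to each task $i$, and leaves the others idle. Its \defn{switching cost} is the largest number of workers whose assignments differ between two admissible vectors $x$ and $x+e_i$. Becoming idle or ceasing to be idle counts as a switch.

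Moving a unit of demand from one task to another costs at most twice the switching cost. The case $\eps=1/w$ is therefore the problem of~\cite{SSDL,SW,BKPTW}. Restricting to demands in $\{0,1\}$ gives stateless allocation of keys from $[t]$ into $w$ slots.

\paragraph{Prior work.}
Su et al.~\cite{SSDL} obtained switching cost $\min(t-1,w)$, and Su and Wein~\cite{SW} proved lower bounds of $3$ and $4$. Berger et al.~\cite{BKPTW} reduced the upper bound to $O(\log w\log(wt))$. They also showed, by Ramsey's theorem, that the cost is linear in $w$ when $t$ is enormous. Their lower-bound argument works equally well with idle workers, so some dependence on $t$ is unavoidable. They singled out the regime of comparable $w$ and $t$ as an open problem.

For randomized stateless allocation, expected cost $O(\log\eps^{-1})$ is achievable; see Kuszmaul~\cite{Kus}, who also proved a nearly matching lower bound. Li, Liang, Yu, and Zhou closed the remaining gap.

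\begin{theorem}[\cite{LLYZ}]\label{thm:llyz}
Let $1/w\le\eps\le1$ and $t\ge3w$. Every stateless allocation algorithm, possibly randomized, that places up to $(1-\eps)w$ keys from $[t]$ into $w$ slots has expected switching cost $\Omega(\log\eps^{-1})$.
\end{theorem}

We know of no earlier deterministic construction with constant switching cost, even for $t=w$ and $\eps=1/2$.

\subsection{This paper}

\paragraph{Results on worker-task assignment.}
Our main result is the following upper bound.

\begin{theorem}\label{thm:main}
For all $w$, $t$, and $1/w\le\eps\le1/2$, there is a deterministic assignment function with slack $\eps$ and switching cost
\[O\bigl(\log\eps^{-1}+\log(1+t/w)\bigr).\]
In particular, if $\eps$ is constant and $t=O(w)$, the switching cost is $O(1)$.
\end{theorem}

The constant bound covers every system with at least as many workers as tasks, and individual demands may be arbitrarily large. Together with Theorem~\ref{thm:llyz}, it gives the exact tradeoff between idle workers and switching cost.

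\begin{corollary}\label{cor:tight}
For every constant $c>0$ and all $3w\le t\le 3w/\eps^{c}$, the optimal deterministic worst-case switching cost with slack $\eps$ is $\Theta(\log\eps^{-1})$. It is within a constant factor of the optimal randomized expected cost.
\end{corollary}

At the endpoint $\eps=1/w$, Theorem~\ref{thm:main} gives $O(\log(wt))$. This endpoint needs only a sorting network (Lemma~\ref{lem:sort}). The substance of the theorem is that a reserve removes the dependence on $w$ altogether.

Like the best bound of~\cite{BKPTW}, our result uses the probabilistic method to fix some hash functions once and for all. Its constants are very large, and we do not optimize them.

\paragraph{An application to densification.}
Berger et al.\ embed the vectors in $\NN^n$ of total $k$, under the $\ell_1$ metric, into $k$-dimensional Hamming space with polylogarithmic distortion. They ask whether a larger target dimension helps. Section~\ref{sec:embed} shows that dimension $2k$ allows distortion $O(\log(2+n/k))$, which is constant for $n=O(k)$.

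\section{Technical overview}

The algorithm of~\cite{BKPTW} runs in rounds. Each round serves part of the demand and passes on the rest. Adding a unit of demand changes the input of every round by at most one element, and so costs $O(1)$ per round. The difficulty is that these costs add up: a newcomer displaces something in the first round, which displaces something in the second, and so on. We also use many rounds, so we must break this chain.

\paragraph{Separating reports from reassignments.}
After a reduction, the demand consists of \emph{pieces}. Each piece has a counter, and it needs space only once the counter has climbed to its maximum. The earlier increments serve as advance notice.

We feed the counters to a sequence of \emph{stations}. Each station diverts a small share of the increments to its own \emph{work counters}, and it passes on reports about the demand that it may have to reject. A unit change of input changes at most one outgoing report or one work counter, never both. Since the decisions of a station depend only on its work counters, only one station acts on any update.

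\paragraph{Working with few increments.}
A station now sees far fewer increments than the amount of demand it handles, yet it may move only $O(1)$ things per increment. It has two jobs.

First, it must place large items in a lightly loaded bucket. We let items choose space along low-degree polynomials, so that very little space is contested. Only the contested space has to be vacated (Lemma~\ref{lem:place}).

Second, it must empty a bucket that becomes overloaded. We raise the rejected fraction in proportion to the logarithm of the load. Most of the demand is then rejected on arrival and never has to be moved out (Lemma~\ref{lem:gate}).

\paragraph{Growing the items.}
A constant number of stations reduces the density of the remaining demand by a polynomial factor. A further group of stations, run locally, removes all demand that does not lie in a crowded interval. The crowded intervals then become the items of the next level, and they bring many more increments with them.

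These intervals are mostly empty, too much so for the logarithmic rejection rule to act on them directly. We therefore apply that rule to \emph{grains}, which are the crowded intervals of a much earlier level. This lag is what lets the construction continue indefinitely at constant cost.

\paragraph{Sources of the ideas.}
Nonexpansive maps play the role of the composition-friendly algorithms of~\cite{BKPTW}, and our last reduction uses their balls-to-bins rounds. The polynomial lists are the superimposed codes of Kautz and Singleton~\cite{KS}. Spreading work over earlier updates is classical de-amortization~\cite{Ove}, although here there is no history in which to record a schedule. Logarithmic cutoffs are a standard device in analysis. Repeatedly removing overload and spreading it elsewhere also appears in randomized history-independent load balancing~\cite{BKSS}.

\section{Compressing sparse pieces with three moves}\label{sec:compress}

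Write $(s)_+=\max(s,0)$, and take logarithms to base $2$. Throughout, $z$ is a power of two that is at least a sufficiently large absolute constant $z_*$. This section proves the following proposition.

\begin{proposition}\label{prop:compress}
Let $n=z^{50}$, let $M\ge z^{125}$ be a power of two, and put $N=Mn$. Divide $[N]$ into $M$ \defn{pieces} of $n$ consecutive \defn{positions}. Given counters $a\in\{0,\dots,n\}^M$, call piece $i$ \defn{full} if $a_i=n$.

For every $a$ with $|a|\le N/z^{125}$, one can map the positions of the full pieces injectively into a fixed set of at most $N/z^{104}$ \defn{cells}, with the following property. If one counter changes by one, then at most three positions change cells, among the pieces that are full both before and after.
\end{proposition}

A map between vectors of nonnegative integers is \defn{nonexpansive} if a unit change in one input coordinate changes the output by at most one in $\ell_1$ norm. This property is preserved by composition, by applying maps to disjoint sets of coordinates, and by summing or discarding coordinates.

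\subsection{Designing the parts}

In this subsection, put $\theta=z^{52}$ and $\lambda=\log z$.

\begin{lemma}[Placement]\label{lem:place}
Consider $z^{125}$ items, each with $z^{50}$ positions and a counter $b_u\in\NN$. Call $u$ \defn{ready} if $b_u\ge3z^{48}$. For every counter vector with $\sum_u b_u<z^{53}$, one can map the positions of the ready items injectively into $z^{70}$ cells. A unit change of one counter moves at most one position among the items that are ready both before and after.
\end{lemma}

\begin{proof}
Put $\tau=z^{48}$, $\Lambda=z^6$, and $B=z^{42}$, so that $\Lambda B=\tau$. Let $F$ be the field with $z^{14}$ elements, listed in a fixed order. Give the items distinct polynomials $f_u$ of degree at most $8$ over $F$; there are $z^{126}$ to choose from. For each pair in $F\times F$, create a \emph{region} of $B$ cells. This makes $z^{70}$ cells.

Item $u$ \emph{registers} the regions $(y,f_u(y))$ for the first $\min\{(b_u-\tau)_+,|F|\}$ elements $y\in F$. A region is \emph{contested} if at least two items register it. Fewer than $z^5$ items have $b_u>\tau$, and two of the polynomials agree in at most $8$ places. Hence each item has fewer than $\Lambda$ contested regions.

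Define the \emph{progress} of $u$ as $e_u=\min\{(b_u-2\tau)_+,\tau\}$. Number the contested regions of $u$ by $i=0,1,\dots$ in order of $y$. In region number $i$, item $u$ \emph{reserves} the first $\lfloor(e_u+i)/\Lambda\rfloor$ cells. An item with progress $0$ reserves nothing. A ready item has registered all its regions and reserves every cell of the contested ones.

Divide $F$ into $z^8$ rows of size $\Lambda$, and divide the positions of each item into $z^8$ rows of size $B$. Suppose $u$ is ready. The candidates for the $\nu$-th position in its row $\rho$ are the $\nu$-th cells of the regions $(y,f_u(y))$ with $y$ in row $\rho$. The position takes its first candidate that no \emph{other} item reserves. Such a candidate exists because one of these $\Lambda$ regions is uncontested.

Two positions of the same item have disjoint candidates. If positions of two different ready items took the same cell, its region would be contested and both items would reserve the cell, a contradiction. So the map is injective.

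Now increase one counter $b_v$ by one. There are two cases in which anything changes.
\begin{itemize}
\item The progress of $v$ increases. Then $\lfloor(e_v+i)/\Lambda\rfloor$ increases for at most one $i<\Lambda$, so at most one cell is newly reserved.
\item Item $v$ registers a new region. Then $v$ is not ready and reserves nothing. The region may become contested for one other item $u$, its previous sole registrant. The reservations of $u$ in this region affect only $v$, which has no positions to place. Some of the other contested regions of $u$ have their numbers increased by one, and this adds at most one reserved cell.
\end{itemize}
In either case at most one relevant reservation is added. A position that moves must have occupied the newly reserved cell, and there is at most one such position.
\end{proof}

\begin{lemma}[Rejection]\label{lem:gate}
For every finite ordered set of \defn{batches}, one can give each batch a \defn{height} in $\{0,\dots,\lambda\}$ so that the following hold. With at most $\theta$ batches, all heights are $0$. With at least $\theta z$ batches, all heights are $\lambda$. Inserting a batch anywhere in the order changes the heights of at most two old batches, each by one.
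\end{lemma}

\begin{proof}
Suppose there are $\theta2^l+y$ batches, where $0\le l<\lambda$ and $0\le y\le\theta2^l$. Give the first $2y$ batches height $l+1$ and the others height $l$. The definitions for $(l,\theta2^l)$ and $(l+1,0)$ agree. So an insertion can be described as replacing $y$ by $y+1$ with $l$ fixed. The first $2y+2$ batches of the new list include the first $2y$ of the old list, and at most two other old batches.
\end{proof}

\begin{lemma}[Reporting]\label{lem:queue}
For nonnegative integers $\ell,r_1,\dots,r_m$, define
\[r_i^+=\min\{r_i,\ (\ell+r_1+\dots+r_i-\theta)_+\}.\]
The map $(\ell,r)\mapsto r^+$ is nonexpansive. If $\ell\ge\theta$, then $r^+=r$. If $\ell+|r|\le\theta$, then $r^+=0$.
\end{lemma}

\begin{proof}
Each $r_i^+$ is nondecreasing in every input. By telescoping, $|r^+|=(\ell+|r|-\theta)_+-(\ell-\theta)_+$, which rises by at most one when an input rises by one. This proves nonexpansiveness, and the other claims are immediate.
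\end{proof}

\begin{lemma}[Dispersal]\label{lem:disperse}
Let $D=129$, and let $M\ge z^{125}$ be a power of two. There are $D$ partitions of $M$ items into \defn{buckets} of size $z^{125}$ with the following property. For every $1\le s\le M/z^{126}$ and any $s$ buckets from these partitions, fewer than $s$ items have all their $D$ buckets among the chosen ones.
\end{lemma}

\begin{proof}
Put $G=z^{125}$ and choose the partitions independently at random. In one partition, $s$ given items all land in $s$ given buckets with probability at most $(sG/M)^s$. The property therefore fails for a given $s$ with probability at most
\[\left(\frac{eDM}{Gs}\right)^s\left(\frac{eM}{s}\right)^s\left(\frac{sG}{M}\right)^{Ds}
=\left(e^2DG\left(\frac{sG}{M}\right)^{D-2}\right)^s\le\left(\frac{e^2D}{z^2}\right)^s.\]
The sum over $s\ge1$ is less than one.
\end{proof}

\subsection{Stations and sweeps}

\paragraph{Parameters.}
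Fix $R=125\cdot175$ and $S=RD$. For $j\ge0$, put
\[z_j=z^{125^j},\qquad n_j=z_j^{50},\qquad \lambda_j=\log z_j,\qquad Q_j=32S(j+1)^2.\]
Put $\kappa_0=n_0$, and $\kappa_j=n_j/z_j$ for $j\ge1$.

For $n_j\le N$, partition $[N]$ into consecutive intervals of length $n_j$, the \defn{nodes of level $j$}. These partitions are nested, and the nodes of level $0$ are the pieces. A \defn{signal} gives each node $v$ a value $a(v)\in\NN$. The \defn{mass} of a set of positions is the sum of the values of the nodes that it contains.

The initial signal consists of the counters of the pieces. We will only discard units of a signal or transfer them to larger nodes containing them. Consequently, the mass of a node never exceeds its length.

Let $g(j)$ be the largest $l$ such that $l=0$ or $z_l\le2^j$. This is nondecreasing in $j$, and $g(j)\le j$. When working at level $j$, we call the nodes of level $j$ \defn{items} and those of level $g(j)$ \defn{grains}. For sufficiently large $z_*$ and all $j$,
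\begin{equation}\label{eq:params}
z_{g(j)}\ge48Q_j^2
\qquad\text{and}\qquad
\lambda_j\ge16Q_j^2\cdot\frac{n_{g(j)}}{\kappa_{g(j)}}.
\end{equation}
The first inequality holds because $z_{g(j)}\ge\max\{z,2^{j/125}\}$. The second holds because $n_{g(j)}/\kappa_{g(j)}\le2^j$ and $\lambda_j=125^j\log z$.

At level $j$, a position $p$ is \defn{$\alpha$-supported} by a signal $a$ if, for every $g(j)\le l\le j$, the level-$l$ node containing $p$ has value at least $\alpha\kappa_l$.

\paragraph{Splitting a signal.}
Fix a level $j$ and write $Q=Q_j$. To \defn{split} a signal $a$, write each value as $a(v)=a_1(v)+a_2(v)+a_3(v)$, where
\[a_1(v)=\lceil a(v)/Q\rceil,\qquad a_2(v)=\lceil(a(v)-1)/Q\rceil.\]
The three parts count the integers in $[a(v)]$ that are congruent to $1$ modulo $Q$, congruent to $2$, and neither. Hence splitting is nonexpansive and $a_1(v)\ge a_2(v)$. Moreover,
\begin{equation}\label{eq:split}
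a(v)\ge Q\quad\Longrightarrow\quad a_2(v)\ge\frac{a(v)}{2Q}\ \text{ and }\ a_3(v)\ge\left(1-\frac4Q\right)a(v).
\end{equation}

\paragraph{A station.}
A \defn{station} of level $j$ has a fixed partition of its items into buckets of $z_j^{125}$ items. Each bucket has $z_j^{70}$ cells of its own. The station receives a signal $a$ on the nodes of levels at most $j$ and splits it. It then treats each bucket as follows, using the preceding lemmas with $z_j$ in place of $z$ and fixed orders on all nodes and batches.
\begin{enumerate}
\item The \defn{output signal} is given by Lemma~\ref{lem:queue}, with $\ell=\sum_v a_1(v)$ and $r_v=a_3(v)$. Here $v$ ranges over all nodes inside the items of the bucket.
\item The values $b(v)=a_2(v)$ are the \defn{work counters}. Each node $v$ contributes batches $(v,1),\dots,(v,b(v))$, and the batches of the bucket receive heights by Lemma~\ref{lem:gate}.
\item If $v$ is a grain, batch $(v,\beta)$ \defn{covers} the positions of $v$ numbered $(\beta-1)\lambda_j+1,\dots,\beta\lambda_j$, as far as they exist. Other batches cover nothing. The $\nu$-th position of a batch is \defn{rejected} if $\nu$ is at most the height of the batch, and \defn{accepted} otherwise.
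\item An accepted position receives its cell from Lemma~\ref{lem:place}, applied to the work counters $b(u)$ of the items $u$ in the bucket.
\end{enumerate}
The map from the input signal to the pair (output signal, work counters) is nonexpansive. Also, the output signal is at most the input signal on every node. The next lemma shows that Steps 3 and 4 are well defined for the positions that we will send to the station.

\begin{lemma}\label{lem:station}
Suppose $p$ is $\alpha$-supported by the input of a level-$j$ station, where $\alpha\ge1/(8Q_j)$. Then some batch covers $p$. If $p$ is accepted, its bucket satisfies the hypothesis of Lemma~\ref{lem:place} and its item is ready. If $p$ is rejected, it is $(1-4/Q_j)\alpha$-supported by the output.
\end{lemma}

\begin{proof}
Write $Q=Q_j$, and let $v$ be the level-$l$ node containing $p$, where $g(j)\le l\le j$. By~\eqref{eq:params}, $\kappa_l\ge z_l\ge48Q^2$. Thus $a(v)\ge Q$, and~\eqref{eq:split} gives $b(v)\ge\kappa_l/(16Q^2)$.

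For $l=g(j)$, this and~\eqref{eq:params} give $\lambda_jb(v)\ge n_{g(j)}$, so $p$ is covered. For $l=j$, they give $b(v)\ge z_j^{49}/(16Q^2)\ge3z_j^{48}$, so the item of $p$ is ready.

If $p$ is accepted, some height is below $\lambda_j$. The bucket then has fewer than $z_j^{53}$ batches, as Lemma~\ref{lem:place} requires.

If $p$ is rejected, some height is positive, so the bucket has more than $z_j^{52}$ batches. Since $a_1\ge a_2$, we have $\ell>z_j^{52}$. By Lemma~\ref{lem:queue}, the output on this bucket equals $a_3$, and~\eqref{eq:split} completes the proof.
\end{proof}

\paragraph{A sweep.}
Let $I$ be an interval consisting of at least $z_j^{125}$ items, the number being a power of two. A \defn{round} on $I$ consists of $D$ stations, one for each partition of Lemma~\ref{lem:disperse}. A \defn{sweep} on $I$ consists of $R$ rounds, and thus of $S$ stations. Each station receives the output of the previous one.

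\begin{lemma}\label{lem:sweep}
If the input of a level-$j$ sweep on $I$ has mass at most $|I|/z_j^{125}$, then its output has mass at most $|I|/z_j^{125+R}$.
\end{lemma}

\begin{proof}
Consider one round whose input has mass $\mu\le|I|/z_j^{125}$. Call a bucket of any of its $D$ stations \emph{heavy} if its mass under this input exceeds $z_j^{52}$. The number $s$ of heavy buckets satisfies
\[s\le\frac{D\mu}{z_j^{52}}\le\frac{|I|/n_j}{z_j^{126}}.\]
Signals only decrease during the round. So, by Lemma~\ref{lem:queue}, a bucket that is not heavy has output zero. An item with positive mass at the end therefore has all its $D$ buckets heavy, and by Lemma~\ref{lem:disperse} there are at most $s$ such items. Their total mass is at most $sn_j\le D\mu/z_j^2\le\mu/z_j$. Apply this to each of the $R$ rounds.
\end{proof}

\subsection{Analyzing the algorithm}

\paragraph{The algorithm.}
Level $0$ receives the counters of the pieces. Level $j$ does the following.
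\begin{enumerate}
\item Run a \defn{global sweep} on $[N]$. If $N\le z_j^R$, this is the last level.
\item Otherwise, split the output of the global sweep into $a_1,a_2,a_3$. Inside each node of level $j+1$, run a \defn{local sweep} with input $a_2$. Discard its output signal.
\item Form the input of level $j+1$. Every node $v$ of level at most $j$ receives $a_3(v)$. Every node $U$ of level $j+1$ receives $\sum_{v\subseteq U}a_1(v)$.
\end{enumerate}
A position in a full piece visits the stations containing it in this order. It takes its cell from the first station that accepts it. The stations and their buckets are fixed in advance and do not depend on the counters.

\begin{proof}[Proof of Proposition~\ref{prop:compress}]
\emph{Every position receives a cell.} Put $\alpha_j=\prod_{i<j}(1-4/Q_i)^{S+1}$. For all $j$,
\[\alpha_j\ge1-\sum_{i\ge0}\frac{4(S+1)}{Q_i}\ge1-\frac{\pi^2}{24}>\frac12.\]
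We prove by induction that, on entry to level $j$:
\begin{enumerate}
\item[(i)] $N\ge z_j^{175}$, so there are at least $z_j^{125}$ items;
\item[(ii)] the signal has mass at most $N/z_j^{125}$;
\item[(iii)] every position of a full piece that reaches this level is $\alpha_j$-supported.
\end{enumerate}
These hold for $j=0$ by the hypotheses of the proposition.

Suppose they hold for $j$. Lemma~\ref{lem:station} applies throughout the global sweep. A position rejected by all its stations is $\alpha_j(1-4/Q_j)^S$-supported by the output, and this coefficient exceeds $1/2$. By Lemma~\ref{lem:sweep}, the output has mass at most $N/z_j^{125+R}$. At the last level this is less than one. The output is then zero, so every arriving position has been accepted.

Suppose the level is not the last. Then $N>z_j^R=z_{j+1}^{175}$, which is (i) for level $j+1$. Step 3 does not increase the mass, and $z_j^{125+R}\ge z_{j+1}^{125}$, which gives (ii). Each node of level $j+1$ contains $z_j^{6200}$ items, so the local sweeps are defined.

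For (iii), let $p$ be rejected by the global sweep, and let $U$ be its node of level $j+1$. By~\eqref{eq:split}, $p$ is $1/(4Q_j)$-supported by $a_2$. Since $(1-4/Q_j)^S\ge1/2$, Lemma~\ref{lem:station} applies throughout the local sweep on $U$.

If this sweep also rejects $p$, its output is nonzero. Its input must then have mass greater than
\[n_{j+1}/z_j^{125}=\kappa_{j+1},\]
since otherwise Lemma~\ref{lem:sweep} would bound the output mass by $z_j^{6250-125-R}<1$. As $a_1\ge a_2$, the node $U$ receives a value greater than $\kappa_{j+1}$ in Step 3. By~\eqref{eq:split}, the nodes of levels $g(j),\dots,j$ containing $p$ lose at most a further factor $1-4/Q_j$. Since $g(j+1)\ge g(j)$, this proves (iii).

Thus every position of a full piece receives a cell. The map is injective by Lemma~\ref{lem:place}, because different buckets have disjoint cells.

\emph{The number of cells.} A level-$j$ bucket contains $z_j^{175}$ positions and has $z_j^{70}$ cells. Each position lies in at most $2S$ buckets of level $j$. The total number of cells is therefore at most $\sum_j2SN/z_j^{105}\le N/z^{104}$.

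\emph{The switching cost.} Run the algorithm step by step, keeping a list of all current signal values and all work counters produced so far. Each step applies a nonexpansive map to some of the signal values and leaves the rest of the list alone. Hence the vector of \emph{all work counters in all stations} is a nonexpansive function of the initial counters. A unit change of input changes at most one work counter, in one bucket of one station, by one.

Let $p$ lie in a piece that is full before and after the change, and suppose its cell changes. Consider the first station that accepts $p$ in at least one of the two executions. The position reaches this station in both. Its treatment there depends only on the work counters of its bucket, so this is the bucket that changed.

By Lemma~\ref{lem:station}, $p$ is covered in both executions. By Lemma~\ref{lem:gate}, at most two such positions change between acceptance and rejection. By Lemma~\ref{lem:place}, at most one is accepted in both executions with different cells. So at most three positions move.
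\end{proof}

\section{Achieving switching cost $O(\log\eps^{-1}+\log(1+t/w))$}

We now pass from pieces to arbitrary demands. We first allow a constant factor more workers than the total demand, and then reduce the reserve to an $\eps$ fraction.

\subsection{Numbering the elements of a small set}

Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS} proved that there are sorting networks on $U$ wires with $O(\log U)$ layers of disjoint comparators.

\begin{lemma}\label{lem:sort}
For $U\ge2$, there are bijections $\pi_T:T\to[|T|]$, one for each $T\subseteq[U]$, such that adding an element to $T$ changes $O(\log U)$ values.
\end{lemma}

\begin{proof}
Put a token on each input wire in $T$ of such a network. A comparator with two tokens passes them straight through. A comparator with one token sends it to the lower-numbered output. The network sorts the occupancy bits, so the tokens end on wires $1,\dots,|T|$. This defines $\pi_T$.

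Add one token. By induction, the occupancy patterns of the two executions differ on exactly one wire before each layer. So at most one comparator per layer sees different patterns, and it carries at most one token in the execution on $T$. A token of $T$ that meets none of these comparators follows the same path in both executions.
\end{proof}

\subsection{Serving large demands}

\begin{lemma}\label{lem:large}
Let $h=z^{50}$ and $t\le kh$. For every $x\in\NN^t$ with $|x|\le k$, one can give each task a set of \defn{tickets}, and map all tickets injectively into a fixed set of $O(k)$ workers, so that:
\begin{enumerate}
\item[(a)] if $x_i\ge h$, then task $i$ has at least $x_i$ tickets;
\item[(b)] the tickets of task $i$ are labeled by distinct positive integers of size $O(x_i)$;
\item[(c)] a unit change in $x$ creates, destroys, or remaps $O(1)$ tickets.
\end{enumerate}
\end{lemma}

\begin{proof}
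Put $\Gamma=2^{50}$, and let \emph{scale} $y\ge0$ have size $m_y=h\Gamma^y=(2^yz)^{50}$. Each task has an ordered list of $3m_y$ possible \emph{claims} at scale $y$. Task $i$ makes the first
\[\min\{(6\Gamma x_i-3m_y)_+,\ 3m_y\}\]
of them. It makes none unless $m_y<2\Gamma x_i$, and all of them if $m_y\le\Gamma x_i$. Increasing $x_i$ by one adds at most $6\Gamma$ claims.

Direct each possible claim to an independent random worker from a pool of $2^{10}\cdot12\Gamma k$ workers. Among the claims made on a worker, the one of largest scale \emph{wins}, with ties broken in a fixed order. The others \emph{lose}. Let $L_{i,y}$ be the number of losing claims of task $i$ at scale $y$. Adding claims can only increase these numbers.

\medskip\noindent\emph{Few tasks lose many claims.}
We show that the random choices can be fixed so that, for all $x$ and $y$,
\begin{equation}\label{eq:losers}
\#\{i:L_{i,y}>m_y\}\le k/m_y^{3/2}.
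\end{equation}
Fix $y$, write $m=m_y$, and put $\sigma=\lfloor2\Gamma k/m\rfloor$. If $\sigma=0$, there are no claims at this scale, so assume $\sigma\ge1$.

Let $v_i=\lfloor2\Gamma x_i/m\rfloor$. Claims of smaller scales do not affect $L_{i,y}$. To bound the losses from above, we may therefore pretend that task $i$ makes exactly all its claims at the scales $y'\ge y$ with $m_{y'}\le v_im$. This makes at most $6m|v|\le12\Gamma k$ claims.

We have $|v|\le\sigma$ and $t/\sigma\le m^2/\Gamma$, so there are at most $\binom{t+\sigma}{\sigma}\le m^{3\sigma}$ possible vectors $v$. Put $F=\lfloor k/m^{3/2}\rfloor+1$. The number of ways to choose $v$, together with $F$ tasks in its support, is at most
\[m^{3\sigma}2^\sigma\le2^{k/\sqrt m}\le2^{Fm},\]
because $m\ge z_*^{50}$ is large.

Fix one such choice. Reveal the targets of the $3Fm$ scale-$y$ claims of these tasks one at a time, after all other targets. Call one of these claims \emph{colliding} if its worker was already targeted. Whatever happened earlier, this has probability at most $2^{-10}$. Among these $3Fm$ claims, a losing claim either is colliding or is the first on its worker and is followed there by a colliding one. So if all $F$ tasks lose more than $m$ claims, at least $Fm/2$ claims collide. This has probability at most $2^{3Fm}2^{-5Fm}=2^{-2Fm}$.

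By a union bound, \eqref{eq:losers} fails at scale $y$ with probability at most $2^{-m_y}$. The sum over all scales is less than one. Fix a successful choice.

\medskip\noindent\emph{Replacing the lost claims.}
Consider a scale $y$, with $m=m_y$. If $k<m^{3/2}$, then~\eqref{eq:losers} says that no task loses more than $m$ claims, and we do nothing further.

Otherwise, apply Proposition~\ref{prop:compress} with parameter $2^yz$ and with $M$ the power of two in $[km,2km)$. Then $M\ge t$ and $M\ge m^{5/2}=(2^yz)^{125}$. Give piece $i\le t$ the counter $\min\{(L_{i,y}-m)_+,m\}$, and give the other pieces counter zero. By~\eqref{eq:losers}, the counters sum to at most $k/\sqrt m\le Mm/m^{5/2}$, as required. The cells are new workers. There are at most $2k/(2^yz)^4$ of them, which sums to $O(k)$ over all scales.

At scale $y$, the tickets of task $i$ are its winning claims and the first $(L_{i,y}-2m)_+$ positions of piece $i$. This piece is full whenever any of its positions is used.

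For (a), if $x_i\ge h$, choose $y$ with $x_i\le m_y\le\Gamma x_i$. Task $i$ makes all its claims at this scale, so it has at least $(3m_y-L_{i,y})+(L_{i,y}-2m_y)_+\ge m_y$ tickets. For (b), number the $4m_y$ possible tickets of each scale consecutively, in increasing order of scale.

For (c), add the new claims one at a time. Inequality~\eqref{eq:losers} holds at the intermediate steps by monotonicity. Each new claim changes the winner of at most one worker and increases at most one $L_{i,y}$ by one. By Proposition~\ref{prop:compress}, it affects $O(1)$ tickets.
\end{proof}

\subsection{Serving all demands}

Given a threshold $h$, regard the demand as the set of \defn{units} $(i,p)$ with $1\le p\le x_i$. A unit is \defn{light} if $p\le h$ and \defn{heavy} otherwise. Divide the tasks into $\lceil t/h^2\rceil$ \defn{blocks} of at most $h^2$ tasks. Let $X_B\le h^3$ be the number of light units in block $B$. By Lemma~\ref{lem:sort}, we can number these units $1,\dots,X_B$ so that a unit change in demand alters $O(\log h)$ numbers.

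\begin{proposition}\label{prop:factor}
There is a constant $C$ such that, for all $k,t\ge1$, a set of $Ck$ workers can serve all $x\in\NN^t$ with $|x|\le k$ with switching cost $O(\log(2+t/k))$.
\end{proposition}

\begin{proof}
Let $h=z^{50}$ for the smallest power of two $z\ge z_*$ with $h\ge t/k$. Then $\log h=O(\log(2+t/k))$. If $k<h$, apply Lemma~\ref{lem:sort} to all units. They lie in a universe of size $tk\le h^3$, so the cost is $O(\log h)$. Assume from now on that $k\ge h$.

For the heavy units, apply Lemma~\ref{lem:large} to $x$. Task $i$ uses the workers of its $(x_i-h)_+$ smallest tickets. This costs $O(1)$.

For the light units, give every block $h$ private workers. This takes at most $t/h+h\le2k$ workers. Then apply Lemma~\ref{lem:large}, with a separate set of workers, to the vector $(X_B)_B$. Call the private workers and tickets of a block its \emph{resources}. Block $B$ has at least $X_B$ resources, drawn from a fixed universe of size $O(h^3)$. Number them by Lemma~\ref{lem:sort}, and let resource number $p$ serve light unit number $p$, for $p\le X_B$.

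A unit change in demand affects $O(1)$ tickets, and hence $O(\log h)$ numbers of resources. It also affects $O(\log h)$ numbers of light units. The switching cost is therefore $O(\log h)$.
\end{proof}

\subsection{Reducing the number of idle workers}

The last step uses the multi-round balls-to-bins algorithm of Berger et al.~\cite{BKPTW}. We first number the light units within their blocks. This leaves so few possible inputs that a single random hash per round works for all of them.

We use McDiarmid's inequality~\cite{McD}: if each of $m$ independent variables can change a function by at most one, then the function falls $s$ below its mean with probability at most $e^{-2s^2/m}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=\lfloor(1-\eps)w\rfloor+1$ and $h=\lceil c(1+t/w)/\eps^2\rceil$, where $c$ is a sufficiently large constant. We must achieve cost $O(\log h)$. If $w\le h^2$, apply Lemma~\ref{lem:sort} to all units, which lie in a universe of size $tw\le h^5$.

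Assume $w>h^2$, and put $k'=\lfloor\eps w/(2C)\rfloor$, with $C$ from Proposition~\ref{prop:factor}. Since $\eps w\ge c$, we have $k'\ge\eps w/(4C)$ and $k+Ck'\le w$. We will serve all but $k'$ units with the first $k$ workers, and the remainder with $Ck'$ others.

\medskip\noindent\emph{There are few sets of keys.}
Represent light unit number $p$ of block $B$ by the \emph{key} $(B,p)$. Each heavy unit is its own key. Adding a unit of demand adds exactly one key, and changes the units represented by $O(\log h)$ keys.

The set of keys is determined by the numbers $X_B$ and $(x_i-h)_+$. There are at most $2w/h$ blocks, each with $X_B\le h^3$. At most $w/h$ of the $t\le wh$ numbers $(x_i-h)_+$ are nonzero, and their sum is at most $w$. Hence the number of possible key sets is
\begin{equation}\label{eq:keys}
2^{O((w/h)\log h)}\le2^{O(\eps w/\sqrt c)}.
\end{equation}

\medskip\noindent\emph{Matching most keys.}
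Put $r_0=k$ and $r_{l+1}=\lfloor0.9r_l\rfloor$. Run one round for each $l$ with $r_l>k'$, which makes $O(\log\eps^{-1})$ rounds. Round $l$ has independent random hash functions from keys and from workers in $[k]$ to $r_l$ bins. In each bin containing both an unmatched key and an unmatched worker, it matches the smallest such key to the smallest such worker.

Fix a key set and the earlier rounds, and suppose at most $r_l$ keys are unmatched before round $l$. If at most $r_{l+1}$ are unmatched, the round has nothing to achieve. Otherwise there are at least $0.9r_l$ unmatched keys, and at least as many unmatched workers. Select $\lceil0.9r_l\rceil$ of each. The expected number of bins receiving a selected key and a selected worker is at least
\[(1-e^{-0.9})^2r_l>0.35r_l.\]
By McDiarmid's inequality, the round matches at least $0.2r_l\ge r_l-r_{l+1}$ keys, except with probability $e^{-\Omega(r_l)}$.

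Summed over the rounds, the failure probability is $e^{-\Omega(\eps w)}$, with a constant independent of $c$. By~\eqref{eq:keys} and a union bound, for large $c$ we can fix hash functions that leave at most $k'$ keys unmatched for \emph{every} demand vector.

As observed in~\cite{BKPTW}, adding one key or removing one worker from the input of a round changes $O(1)$ matched pairs, all in one bin. It changes the unmatched elements by again adding one key or removing one worker. By induction, adding a unit of demand changes $O(\log\eps^{-1})$ matched pairs in total, and changes the final set of unmatched keys by at most one element.

\medskip\noindent\emph{Serving the remaining keys.}
Form a new instance in which every possible light key is a separate task, with demand one if it is present and unmatched, and zero otherwise. In addition, task $i$ has demand equal to its number of unmatched heavy keys. This instance has $w\cdot\poly(h)$ tasks and total demand at most $k'$, and it changes by at most one unit per update. Proposition~\ref{prop:factor} serves it with $Ck'$ workers at cost $O(\log h)$.

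Finally, a worker serving a light key performs the task of the unit represented by that key. Changes in this representation add $O(\log h)$ switches. The total switching cost is $O(\log h)$.
\end{proof}

\section{Densification into Hamming space}\label{sec:embed}

Following~\cite{BKPTW}, an assignment function gives an embedding by listing the task of each worker.

\begin{corollary}
For all $n,k\ge1$, there is a map $\phi$ from $\{x\in\NN^n:|x|=k\}$ to $\{0,\dots,n\}^{2k}$ such that
\[\|x-y\|_1/2\le\ham(\phi(x),\phi(y))\le O(\log(2+n/k))\,\|x-y\|_1.\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $w=2k$, $t=n$, and $\eps=1/2$, writing $0$ for an idle worker. At least $\sum_i(x_i-y_i)_+=\|x-y\|_1/2$ workers must leave their tasks, which gives the lower bound. For the upper bound, pass from $x$ to $y$ in $\|x-y\|_1$ unit steps, making all decreases first.
\end{proof}

\section{Open problems}

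Our results do not determine the optimal cost when there are far more tasks than workers. For $t=w^2$ and constant $\eps$, they leave it between $\Omega(1)$ and $O(\log w)$. The term $\log(1+t/w)$ comes from gathering light units into blocks, and reducing it would extend the result to hash tables over polynomial universes. They also leave a gap for the problem without slack when $t$ is superpolynomial in $w$.

It would be useful to have an explicit construction with a small constant. Proposition~\ref{prop:compress} moves only three positions per update, but it requires very large pieces, and forming those pieces is expensive.

\end{document}
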